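\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Broken Time Reversal and a Universal Entropy Production Bound\\ in Non-Gaussian Quantum Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian models of quantum Brownian motion that are completely positive and translation covariant are known to violate detailed balance in a harmonic trap. We prove that the violation requires neither Gaussian noise nor a harmonic force. For any Markovian, completely positive and translation-covariant bath whose friction force has no plateau, and for any potential in any dimension, no steady state is invariant under time reversal. If the bath is thermal, the entropy production rate has a strictly positive lower bound, set by $\hbar$, the friction, the momentum diffusion and the size of the state. The constant in this bound is optimal to within a factor $16/\pi$. Finally, for particles with arbitrary internal structure, a translation-covariant channel that preserves a Gibbs state at positive temperature transfers no momentum at all. This settles a question left open by Zhdanov, Bondar and Seideman.
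\end{abstract}

\maketitle

\section{Introduction}

A classical Brownian particle reaches equilibrium in any confining potential, although the friction and the noise acting on it are the same everywhere in space. The quantum version of this statement has been a source of difficulty for fifty years. Lindblad found that a quadratic, completely positive and trace-preserving (CPTP) master equation with a translation-covariant (TC) dissipator cannot bring an oscillator to its Gibbs state~\cite{lindblad}, and Kohen, Marston and Tannor argued that the conflict is generic~\cite{kohen}. Artini, Lo Monaco, Imparato, Paternostro and Donadi recently gave it a thermodynamic form~\cite{artini}. For Gaussian TC dynamics in a harmonic trap, they showed that the actual steady state violates detailed balance (DB) and produces entropy at a constant rate. Their analysis treats the Wigner function as a classical probability density. They left open whether non-Gaussian dynamics could give a theory of quantum Brownian motion (QBM) that is consistent with both quantum mechanics and thermodynamics.

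Here we show that it cannot. First, a TC bath with friction admits no time-reversal invariant steady state, whatever the noise statistics and the potential (Theorem~\ref{th:DB}). Second, the entropy production rate $\Pi$ of a thermal TC bath is bounded below by transport coefficients (Theorem~\ref{th:EP}). In one dimension, for a friction rate $\eta$, a momentum diffusion coefficient at most $D_0$ and a position variance $\sigma_q^2$, the bound reads
\begin{equation}\label{eq:intro}
\Pi\geq\frac{\pi}{256}\,\frac{\hbar^2\eta^2}{D_0\,\sigma_q^2}\,.
\end{equation}
Third, internal degrees of freedom do not restore thermalization at any positive temperature (Theorem~\ref{th:Gibbs}).

The closest earlier results beyond the Gaussian regime are those of Zhdanov, Bondar and Seideman~\cite{zbs17}. They excluded energy eigenstates as steady states of TC dynamics, as well as Gibbs states whose Blokhintsev function is positive, even and peaked at the origin, conditions that they verified for quadratic potentials. These results concern prescribed states. They leave room for DB with respect to some other state, as happens in the non-covariant model of Ref.~\cite{artini}, and they do not bound the dissipation. The same authors later found that internal states make thermalization possible at zero temperature, and raised the conjecture that no friction-like process exists at positive temperature~\cite{zbs18}. Theorem~\ref{th:Gibbs} proves this conjecture, with no condition on the Blokhintsev function. Other related work treats quadratic master equations~\cite{vacchini,nicacio}, collapse models in the non-Gaussian regime~\cite{melo}, and local dissipators in finite dimension~\cite{aguilar}. We know of no earlier lower bound on the entropy production, in terms of friction, that holds for general TC baths.

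Section~\ref{sec:GF} defines the dynamics, DB and the entropy production. Section~\ref{sec:results} presents the results for a structureless particle, and Sec.~\ref{sec:internal} treats internal structure. Section~\ref{sec:concl} states what remains open. All proofs are in the Appendices.

\section{General framework}
\label{sec:GF}

We consider a particle in $\bbR^d$ obeying
\begin{equation}\label{eq:ME}
\frac{d\rho}{dt}=-\frac{i}{\hbar}[\hat H,\rho]+\calL\rho\,,\qquad
\hat H=\frac{\hat p^2}{2m}+V(\hat q)\,.
\end{equation}
The Hamiltonian is self-adjoint and commutes with time reversal $\Theta$, which is complex conjugation in the position representation. A \emph{bath} is a strongly continuous CPTP semigroup $\Lambda_t=e^{t\calL}$ that is TC:
\begin{equation}
\Lambda_t(U_a\rho U_a^\dagger)=U_a\Lambda_t(\rho)U_a^\dagger\,,\qquad U_a=e^{-ia\cdot\hat p/\hbar}\,.
\end{equation}
The generator $\calL$ may be unbounded and may contain TC Hamiltonian terms. A \emph{steady state} is a density operator in the domain of $\calL$ with $\calL\rho=(i/\hbar)[\hat H,\rho]$, the commutator being read as a form on the domain of $\hat H$. Since $d$ is arbitrary, interacting particles with independent baths are included.

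Every TC channel is a family of momentum kicks with momentum-dependent amplitudes~\cite{holevo}:
\begin{equation}\label{eq:kicks}
\begin{aligned}
&\Lambda(\rho)=\int d\mu(y)\,M_y\rho M_y^\dagger\,,\\
&M_y=e^{ik(y)\cdot\hat q/\hbar}f_y(\hat p)
\end{aligned}
\end{equation}
(see Appendix~\ref{app:kicks}). For each $p$, the function $r_y(p)=|f_y(p)|^2$ is a probability density in $y$. Let $\bar k_t(p)=\int d\mu\,k\,r_y(p)$ and $s_t(p)=\int d\mu\,kk^T r_y(p)$ be the first two moments of the kick delivered by $\Lambda_t$. In Secs.~\ref{sec:GF} and~\ref{sec:results} we assume that the force and the momentum diffusion matrix,
\begin{equation}\label{eq:KM}
F(p)=\lim_{t\to0}\frac{\bar k_t(p)}{t}\,,\qquad D(p)=\lim_{t\to0}\frac{s_t(p)}{2t}\,,
\end{equation}
exist and are finite for almost every $p$, along any sequence $t\to0$. Higher moments and the phases of the $f_y$ are arbitrary, and no smoothness is required.

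We call the bath \emph{frictional} if $F$ has no plateau, that is, if every level set of $F$ has zero Lebesgue measure. Any injective force qualifies, and so does any nonconstant real-analytic one. We call the bath \emph{thermal} if its kicks preserve the Maxwell density $n_\beta(p)\propto e^{-\beta p^2/2m}$. The TC models of Ref.~\cite{artini} have both properties, with $F=-\eta p$ and $D=m\eta/\beta$.

Quantum DB has several inequivalent definitions. We need only a consequence shared by those that express micro-reversibility. Write $\tilde A=\Theta A^\dagger\Theta$. The conditions of Agarwal~\cite{agarwal} ($\nu=0$) and of Kubo-Martin-Schwinger type with time reversal~\cite{fagnola} ($\nu=1/2$) are
\begin{equation}\label{eq:QDB}
\Tr[\rho^{1-\nu}A(t)\rho^{\nu}B]=\Tr[\rho^{1-\nu}\tilde B(t)\rho^{\nu}\tilde A]
\end{equation}
for all bounded $A$, $B$. Taking $B=1$ and $t=0$ gives $\Theta\rho\Theta=\rho$. The phase-space condition used in Ref.~\cite{artini} is
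\begin{equation}\label{eq:WDB}
P(x,t|x')\,W(x')=P(\tilde x',t|\tilde x)\,W(x)\,,
\end{equation}
where $W$ is the Wigner function, $P$ is its propagator and $\tilde x=(q,-p)$. Integrating over $x$ shows that $W(\tilde x)$ is stationary. In each case, DB requires the time reverse of the steady state to be steady.

The Wigner entropy is not available for general non-Gaussian dynamics, so we use the von Neumann entropy $S$. Call $\rho$ \emph{admissible} if the second moments of $\hat q$ and $\hat p$ in $\Lambda_t\rho$ are bounded for $0\leq t\leq1$. For a thermal bath we set
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Sigma_t&=S(\Lambda_t\rho)-S(\rho)-\beta\Tr\Big[\frac{\hat p^2}{2m}(\Lambda_t\rho-\rho)\Big],\\
\Pi&=\liminf_{t\to0}\,\Sigma_t/t\,.
\end{aligned}
\end{equation}
This is Spohn's entropy production rate~\cite{spohn} relative to the weight $e^{-\beta\hat p^2/2m}$, which the bath preserves. In a steady state, under a mild regularity condition stated in Appendix~\ref{app:heat}, it reduces to $\beta$ times the heat current into the bath:
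\begin{equation}\label{eq:heat}
\Pi=\beta\dot Q\,,\qquad \dot Q=-\frac1m\big\langle\hat p\cdot F(\hat p)+\tr D(\hat p)\big\rangle\,.
\end{equation}
Consider the harmonically trapped Gaussian model of Ref.~\cite{artini}, with position diffusion coefficient $D_{qq}$. There Eq.~\eqref{eq:heat} gives $\Pi=\beta m\omega^2D_{qq}$, exactly the steady Wigner entropy production found in that work. Equation~\eqref{eq:Pi} thus extends the same quantity to all thermal TC baths.

\section{Results}
\label{sec:results}

Our first result excludes DB without any knowledge of the steady state. It is proved in Appendix~\ref{app:DB}.

\begin{theorem}\label{th:DB}
A time-reversal invariant steady state of Eq.~\eqref{eq:ME} is a mixture of wave functions, each supported in momentum space on a single level set of $F$. Hence, for a frictional bath and any potential, no steady state has a steady time reverse, and no steady state satisfies Eq.~\eqref{eq:QDB} or Eq.~\eqref{eq:WDB}.
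\end{theorem}

The mechanism is simple. A bath that exerts different forces at $p$ and $p'$ can tell the two momenta apart, so it damps the coherence between them. A normalizable state needs such coherence, and the trap must resupply it. In a time-reversal invariant state the trap supplies none, because reversing time reverses the Hamiltonian flow and leaves the amount of coherence unchanged. For smooth amplitudes without drift, this damping is the position diffusion noted in Ref.~\cite{zbs17}. The free particle escapes the theorem~\cite{vacchini,artini} because its Maxwell weight is not a normalizable state.

We next bound the dissipation. Put $\delta F=F(p)-F(p')$ and $\bar D=D(p)+D(p')$, and define
\begin{equation}\label{eq:G}
G(p,p')=\sup_{b\in\bbR^d}\big(2b\cdot\delta F-b\cdot\bar Db\big)\,.
\end{equation}
This equals $\delta F\cdot\bar D^{-1}\delta F$ when $\bar D$ is invertible, and it vanishes exactly when $\delta F=0$. Let $n(p)$ be the momentum density of $\rho$, and let $R(p,p')$ be the momentum kernel of $\sqrt\rho$. Choose the origin so that $\langle\hat q\rangle=0$, and set
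\begin{equation}\label{eq:etaN}
\begin{aligned}
\bar\eta&=\int dp\,F\cdot\nabla n\,,\\
\calN&=\frac12\sum_{i,j}\Tr\big[(\hat q_j\rho\,\hat q_i+\sqrt\rho\,\hat q_i\hat q_j\sqrt\rho)\,D_{ij}(\hat p)\big]\,.
\end{aligned}
\end{equation}
For a regular force, $\bar\eta=-\langle\nabla\cdot F\rangle$ is the mean friction rate summed over directions. The number $\calN\geq0$ is a quantum ordering of $\langle q\cdot D(p)\,q\rangle$.

\begin{theorem}\label{th:EP}
For every thermal bath and every admissible state,
\begin{equation}\label{eq:bound1}
\Pi\geq\frac{\pi}{32}\iint dp\,dp'\,|R(p,p')|^2\,G(p,p')\,.
\end{equation}
The right-hand side is strictly positive if the bath is frictional. If $\langle|F(\hat p)|^2\rangle<\infty$ and $0<\calN<\infty$, then
\begin{equation}\label{eq:bound2}
\Pi\geq\frac{\pi}{256}\,\frac{\hbar^2\bar\eta^2}{\calN}\,.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:EP}. The potential does not appear in the statement, so the bounds hold in the admissible steady states of every trap, and also during transients. For linear friction $F=-\eta p$ one has $\bar\eta=d\eta$. If also $D(p)\leq D_0$, then $\calN\leq D_0\sigma_q^2$ with $\sigma_q^2=\langle\hat q^2\rangle$, which gives Eq.~\eqref{eq:intro} for $d=1$. At the Einstein value $D_0=m\eta/\beta$ the bound becomes
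\begin{equation}
\Pi\geq\frac{d^2\eta}{512}\,\frac{\lambda_T^2}{\sigma_q^2}\,,
\end{equation}
where $\lambda_T=(2\pi\beta\hbar^2/m)^{1/2}$ is the thermal wavelength. Localizing a particle in a homogeneous Markovian bath therefore has a running thermodynamic cost, and the bound on this cost vanishes in the classical limit.

The scaling in Eq.~\eqref{eq:bound2} is attained. The minimal CPTP extension of the Caldeira-Leggett equation has $D_{qq}=\hbar^2\eta\beta/16m$. Its steady state in a harmonic trap~\cite{artini} gives $\Pi=\eta(\beta\hbar\omega)^2/16$ and
\begin{equation}
\frac{\Pi\,\calN}{\hbar^2\eta^2}=\frac1{16}\Big[1+\frac{(\beta\hbar)^2(\eta^2+\omega^2)}{16}\Big]\,.
\end{equation}
Letting $\beta\to0$, we see that the best constant in Eq.~\eqref{eq:bound2} lies between $\pi/256$ and $1/16$, even among steady states.

A non-Gaussian example can also be solved. In $d=1$, let collisions occur at rate $\gamma$. Each one replaces $p$ with $cp+\sqrt{1-c^2}\,\xi$, where $\xi$ is Maxwell distributed and $0\leq c<1$. This is the Keilson-Storer model~\cite{keilson}, which we quantize by taking $f_y=\sqrt{r_y}$. The friction rate is $\eta=\gamma(1-c)$, and in a harmonic trap
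\begin{equation}\label{eq:KS}
\Pi=\frac{\eta\,(\beta\hbar\omega)^2}{8(1+c)}
\end{equation}
(Appendix~\ref{app:heat}). The Gaussian value is recovered as $c\to1$ at fixed $\eta$. Finite kicks increase the dissipation by up to a factor of two.

\section{Allowing for internal structure}
\label{sec:internal}

A possible way around these results is to couple the motion to spins, vibrations or other particles. This does produce a frictional TC dissipator that preserves the ground state~\cite{zbs18}. We now show that nothing of the kind survives at positive temperature.

Let the Hilbert space be $L^2(\bbR^d)\otimes\mathfrak h$, with $\mathfrak h$ any separable space. Let $\hat H$ be the form sum
\begin{equation}\label{eq:Hint}
\hat H=\frac{\hat p^2}{2m}+\hat V\,,
\end{equation}
where $\hat V$ is self-adjoint, bounded below, and commutes with $\hat q$. After a rescaling of coordinates, this includes the vibronic Hamiltonians of Ref.~\cite{zbs18}. It also includes interacting particles in a common bath. In that case $\hat q$ is the center of mass, and covariance is required only under rigid translations of the whole system.

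\begin{theorem}\label{th:Gibbs}
Let $0<\beta<\infty$, and suppose that the Gibbs state $\rho_\beta\propto e^{-\beta\hat H}$ of Eq.~\eqref{eq:Hint} exists and has finite energy. Let $\Lambda$ be a TC channel with $\Lambda\rho_\beta=\rho_\beta$. Then:

(i) $\Lambda$ transfers no momentum, that is, $\Lambda^*(\varphi(\hat p))=\varphi(\hat p)$ for every bounded measurable $\varphi$.

(ii) $\Lambda$ fixes all the states
\begin{equation}\label{eq:orbit}
\rho_{a,\tau}=e^{-i\hat H\tau/\hbar}\,U_a\rho_\beta U_a^\dagger\,e^{i\hat H\tau/\hbar}\,.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:Gibbs}. It uses neither Eq.~\eqref{eq:KM} nor the absence of plateaus.

If $\rho_\beta$ is a steady state of the master equation, then $\calL\rho_\beta=0$ and the theorem applies to every $\Lambda_t$. By (i), the bath exerts no force and causes no momentum diffusion. By (ii), $\calL\rho_{a,\tau}=0$, so $\tau\mapsto\rho_{a,\tau}$ solves the full master equation. For $a\neq0$ this solution stays at a fixed, nonzero trace distance from $\rho_\beta$: a displaced thermal state never relaxes. This answers the finite-temperature question of Ref.~\cite{zbs18} in the negative, for every dissipator that generates a CPTP semigroup. The case $\mathfrak h=\mathbb C$ gives the positive-temperature no-go theorem of Ref.~\cite{zbs17} without its conditions on the Blokhintsev function.

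\section{Conclusions}
\label{sec:concl}

Non-Gaussian noise does not reconcile complete positivity and translation covariance with equilibrium. With a frictional Markovian bath, every steady state of a trapped particle breaks time reversal. With a thermal one, every admissible state produces entropy at no less than the rate in Eq.~\eqref{eq:bound1}. Internal structure does not allow relaxation to a Gibbs state at positive temperature. A completely positive model of a trapped particle that thermalizes exactly must therefore have memory, or have a dissipator that breaks translation covariance, as in Refs.~\cite{artini,nicacio}.

Three questions are not settled here. We have not determined the optimal constant in Eq.~\eqref{eq:bound2}, for which $1/16$ is the natural candidate. For particles with internal structure we have treated Gibbs states, but not DB with respect to other states. Finally, our steady-state results assume Markovian dynamics. The inequality behind Theorem~\ref{th:EP}, Proposition~\ref{prop:channel} below, holds for a single channel, and it may help to quantify how much memory equilibration requires.

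\appendix

\section{Momentum kicks and their distinguishability}
\label{app:kicks}

We first recall why Eq.~\eqref{eq:kicks} holds. By the covariant Stinespring theorem~\cite{scutaru,holevo}, a TC channel has the form $\Lambda^*(X)=J^\dagger(X\otimes1)J$. Here $J$ is an isometry into the product of the system with a separable environment, and
\begin{equation}\label{eq:stine}
(U_a\otimes e^{ia\cdot\hat k/\hbar})\,J=J\,U_a
\end{equation}
for commuting self-adjoint operators $\hat k_1,\dots,\hat k_d$ on the environment. This remains true with internal degrees of freedom. Represent the environment as $L^2(\mu)$, with $\hat k$ acting as multiplication by $k(y)$. The isometry $e^{-i\hat k\cdot\hat q/\hbar}J$ intertwines $U_a$ with $U_a\otimes1$. For a structureless particle it therefore multiplies $\psi(p)$ by a unit vector $f(p)\in L^2(\mu)$, which is Eq.~\eqref{eq:kicks}.

We compare the kicks at two momenta through their squared Hellinger distance,
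\begin{equation}
\calH(p,p')=\int d\mu(y)\Big(\sqrt{r_y(p)}-\sqrt{r_y(p')}\Big)^2\,,
\end{equation}
and write $\calH_t$ when the channel is $\Lambda_t$. The next lemma is a form of the Hellinger version of the Cram\'er-Rao inequality~\cite{ibragimov}.

\begin{lemma}\label{lem:hell}
Along any sequence $t\to0$, and for all $p,p'$ outside a null set, $\liminf\calH_t(p,p')/t\geq G(p,p')/4$.
\end{lemma}

\begin{proof}
Write $r=r_y(p)$ and $r'=r_y(p')$, and let $b\in\bbR^d$. Factoring $r-r'$ gives
\begin{equation*}
2(b\cdot k)(r-r')\leq(\sqrt r-\sqrt{r'})^2+2(b\cdot k)^2(r+r')\,.
\end{equation*}
Integrate over $y$, divide by $t$ and use Eq.~\eqref{eq:KM}. The result is $\liminf\calH_t/t\geq2b\cdot\delta F-4b\cdot\bar Db$, whose supremum over $b$ is $G/4$.
\end{proof}

\begin{lemma}\label{lem:plateau}
Suppose that the momentum kernel of $\rho$, or that of $\sqrt\rho$, vanishes almost everywhere on the set $\{F(p)\neq F(p')\}$. Then $\rho$ is a mixture of wave functions, each supported on one level set of $F$. In particular, $F$ has a plateau.
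\end{lemma}

\begin{proof}
Every bounded function of $F(\hat p)$ commutes with $\rho$. It therefore preserves each eigenspace of $\rho$ with nonzero eigenvalue. These spaces are finite dimensional, so each has a basis of joint eigenvectors of the components of $F(\hat p)$. Such a vector is supported on a level set, which must have positive measure.
\end{proof}

\section{Time reversal and detailed balance}
\label{app:DB}

We use the decomposition of a state into modes of asymmetry~\cite{marvian}. Equation~\eqref{eq:modeloss} below is a continuous counterpart of the coherence bounds of Refs.~\cite{cwiklinski,lostaglio}.

\begin{proof}[Proof of Theorem~\ref{th:DB}]
For a self-adjoint trace-class operator $X=\sum_jx_j|\psi_j\rangle\langle\psi_j|$ and $\kappa\in\bbR^d$, define
\begin{equation*}
X_\kappa(p)=\sum_jx_j\psi_j(p+\kappa)\overline{\psi_j(p)}\,,\quad N_\kappa(X)=\int dp\,|X_\kappa|\,.
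\end{equation*}
The function $X_\kappa$ is the kernel $X(p+\kappa,p)$. It depends linearly on $X$, because $\int dp\,\varphi X_\kappa=\Tr[\varphi(\hat p)e^{-i\kappa\cdot\hat q/\hbar}X]$ for all bounded $\varphi$. Hence $N_\kappa$ is a seminorm, and $N_\kappa(X)\leq\|X\|_1$. Since $(\Theta\psi)(p)=\overline{\psi(-p)}$, we have $(\Theta X\Theta)_\kappa(p)=X_\kappa(-p-\kappa)$. Thus $N_\kappa$ is invariant under time reversal.

Let $\rho=\Theta\rho\Theta$ be steady, and put $Y=\calL\rho=(i/\hbar)[\hat H,\rho]$. As $\Theta$ is antiunitary, $\Theta Y\Theta=-Y$. It follows that $N_\kappa(\rho+tY)=N_\kappa(\rho-tY)$, and by convexity both are at least $N_\kappa(\rho)$. In trace norm $\Lambda_t\rho=\rho+tY+o(t)$, so
\begin{equation}\label{eq:noloss}
N_\kappa(\Lambda_t\rho)\geq N_\kappa(\rho)-o(t)\,.
\end{equation}

On the other hand, Eq.~\eqref{eq:kicks} gives
\begin{equation*}
(\Lambda_t\rho)_\kappa(p)=\int d\mu\,f_y(p-k+\kappa)\overline{f_y(p-k)}\,\rho_\kappa(p-k)\,.
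\end{equation*}
Take absolute values, integrate over $p$, and use $\int d\mu\sqrt{r_y(p)r_y(p')}=1-\calH_t(p,p')/2$. This yields
\begin{equation}\label{eq:modeloss}
N_\kappa(\Lambda_t\rho)\leq N_\kappa(\rho)-\frac12\int dp\,|\rho_\kappa(p)|\,\calH_t(p+\kappa,p)\,.
\end{equation}
By Eq.~\eqref{eq:noloss}, the last integral is $o(t)$. Fatou's lemma and Lemma~\ref{lem:hell} then give
\begin{equation*}
\int dp\,|\rho_\kappa(p)|\,G(p+\kappa,p)=0
\end{equation*}
for every $\kappa$. So the kernel of $\rho$ vanishes almost everywhere on $\{F(p)\neq F(p')\}$, and Lemma~\ref{lem:plateau} proves the first claim.

If $\rho$ and $\Theta\rho\Theta$ are both steady, their average is steady and time-reversal invariant. For a frictional bath this is impossible.
\end{proof}

\section{Lower bound on the entropy production}
\label{app:EP}

The proof has three steps. We establish a trace inequality, use it to bound the coherence lost under a TC channel, and relate this loss to the friction. The use of complex interpolation to obtain entropic remainder terms follows Refs.~\cite{wilde,sutter}. We write $\|\cdot\|_\alpha$ for Schatten norms.

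\begin{lemma}\label{lem:trace}
Let $\rho$ be a state and $r=r(\hat p)\geq0$, with $\Tr\rho r=1$. Let $s_j$ be the nonzero singular values of $T=\sqrt r\sqrt\rho$. Suppose that all three terms of
\begin{equation*}
\Delta=\Tr[\rho\,r\ln r]+\Tr[r\,\rho\ln\rho]-\sum_js_j^2\ln s_j^2
\end{equation*}
are finite. Then $\Delta\geq(\pi/8)\|T-T^\dagger\|_2^2$.
\end{lemma}

\begin{proof}
Assume first that $\rho$ has finite rank and that the nonzero values of $r$ lie in a compact subset of $(0,\infty)$. In this case we use only $\sum_js_j^2=1$, and not $\Tr\rho=1$. Write $T=\sum_js_j|u_j\rangle\langle v_j|$, and take complex powers on supports. The function
\begin{equation}
g(z)=\sum_js_j^{1+2z}\,\langle u_j|\,r^{1/2-z}\rho^{1/2-z}\,|v_j\rangle
\end{equation}
is entire, and it is bounded on the strip $0\leq\mathrm{Re}\,z\leq1/2$. We have $g(0)=1$, and differentiation gives $g'(0)=-\Delta$.

On the line $\mathrm{Re}\,z=0$, the operator in the matrix elements has Hilbert-Schmidt norm $\|T\|_2=1$, so $|g|\leq1$ by the Cauchy-Schwarz inequality. On $\mathrm{Re}\,z=1/2$ it is a contraction, so $|g|\leq\sum_js_j^2=1$. By the three-lines theorem, $w=1-\mathrm{Re}\,g$ is a nonnegative harmonic function in the strip.

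At $z=1/4$, H\"older's inequality with exponents $4/3$ and $4$ gives
\begin{equation*}
|g(1/4)|\leq\|r^{1/4}\rho^{1/4}\|_4=(\Tr T^2)^{1/4}=(1-I)^{1/4}\,,
\end{equation*}
where $I=\|T-T^\dagger\|_2^2/2$. Hence $w(1/4)\geq I/4$.

The map $z\mapsto\tan\pi z$ sends the open strip conformally onto the right half-plane, and sends $1/4$ to $1$. Harnack's inequality in the half-plane therefore gives
\begin{equation*}
w(\theta)\geq\tan(\pi\theta)\,w(1/4)\,,\qquad0<\theta\leq1/4\,.
\end{equation*}
Dividing by $\theta$ and letting $\theta\to0$, we obtain $\Delta\geq\pi I/4$, as claimed. Both sides of this inequality are homogeneous of degree one in $r$, so the normalization can now be dropped.

In the general case, let $P_\ell$ project onto the first $\ell$ eigenvectors of $\rho$, and let $E_\ell$ be the spectral projection of $r$ on $[1/\ell,\ell]$. Apply the result to $\rho P_\ell$ and $rE_\ell$. Then $T$ is replaced by $T_\ell=E_\ell TP_\ell$, which tends to $T$ in Hilbert-Schmidt norm. The first two terms of $\Delta$ converge by dominated convergence. So does the third, because $s_j(T_\ell)\leq s_j(T)$, $s_j(T_\ell)\to s_j(T)$, and $-x\ln x$ increases on $[0,1/e]$.
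\end{proof}

Let $h(n)=-\int n\ln n$, and define the momentum coherence $C(\rho)=h(n)-S(\rho)$. Both terms are finite when $\rho$ has finite second moments; the lower bound on $h(n)$ follows from the entropic uncertainty relation.

\begin{proposition}\label{prop:channel}
Let $\Lambda$ be a TC channel, and let $\rho$ and $\Lambda\rho$ have finite second moments. Then
\begin{equation}\label{eq:channel}
C(\rho)-C(\Lambda\rho)\geq\frac\pi8\iint dp\,dp'\,|R(p,p')|^2\,\calH(p,p')\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega_y=\Tr[\rho\,r_y(\hat p)]$. Outcomes with $\omega_y=0$ contribute to neither side and can be discarded. Let $\mathsf E$ denote the average over the probability measure $\omega_y\,d\mu(y)$, and set
\begin{equation*}
\tilde r_y=r_y/\omega_y\,,\quad T_y=\sqrt{\tilde r_y}\sqrt\rho\,,\quad\rho_y=M_y\rho M_y^\dagger/\omega_y\,.
\end{equation*}
Then $\Lambda\rho=\mathsf E\rho_y$. The state $\rho_y$ is unitarily equivalent to $T_yT_y^\dagger$, and its momentum density is a translate of $n\tilde r_y$.

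Let $n'$ be the momentum density of $\Lambda\rho$. The Holevo bound for a momentum measurement on the ensemble $\{\rho_y\}$ reads
\begin{equation*}
0\leq h(n')-\mathsf E\,h(n\tilde r_y)\leq S(\Lambda\rho)-\mathsf E\,S(\rho_y)\,.
\end{equation*}
Both averages are therefore finite, and
\begin{equation*}
C(\rho)-C(\Lambda\rho)\geq h(n)-\mathsf E\,h(n\tilde r_y)-S(\rho)+\mathsf E\,S(\rho_y)\,.
\end{equation*}
Since $\mathsf E\,\tilde r_y=1$ almost everywhere on $\{n>0\}$,
\begin{equation*}
\begin{aligned}
h(n)-\mathsf E\,h(n\tilde r_y)&=\mathsf E\Tr[\rho\,\tilde r_y\ln\tilde r_y]\,,\\
-S(\rho)&=\mathsf E\Tr[\tilde r_y\,\rho\ln\rho]\,.
\end{aligned}
\end{equation*}
The lower bound is thus the average of the quantity $\Delta$ of Lemma~\ref{lem:trace} for $r=\tilde r_y$, and its three terms are finite for almost every $y$. The kernel of $T_y-T_y^\dagger$ is $[\sqrt{\tilde r_y(p)}-\sqrt{\tilde r_y(p')}]R(p,p')$. Averaging its squared norm gives Eq.~\eqref{eq:channel}.
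\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:EP}]
As in Ref.~\cite{santos}, we split the entropy production into a coherence part and a population part. If $n_t$ is the momentum density of $\Lambda_t\rho$, Eq.~\eqref{eq:Pi} becomes
\begin{equation*}
\Sigma_t=C(\rho)-C(\Lambda_t\rho)+\int n\ln\frac{n}{n_\beta}-\int n_t\ln\frac{n_t}{n_\beta}\,.
\end{equation*}
The map $n\mapsto n_t$ is a classical Markov kernel that fixes $n_\beta$. The difference of the two integrals is therefore nonnegative. Apply Proposition~\ref{prop:channel}, divide by $t$, and pass to a sequence that realizes the lower limit in Eq.~\eqref{eq:Pi}. Fatou's lemma and Lemma~\ref{lem:hell} give Eq.~\eqref{eq:bound1}. If its right-hand side vanishes, then $F$ has a plateau by Lemma~\ref{lem:plateau}.

The remaining step is a weighted version of the uncertainty relation between variance and skew information~\cite{luo}. We may assume that $\mathcal I=\iint|R|^2G$ is finite. Let $B=i\hbar\nabla_pR$ be the vector-valued kernel of $\hat q\sqrt\rho$. From Eq.~\eqref{eq:etaN},
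\begin{equation*}
2\calN=\iint dp\,dp'\,B^*\cdot\bar DB\,.
\end{equation*}
Both marginals of $|R|^2$ equal $n$. As $B$ is square integrable and $\langle|F|^2\rangle<\infty$, all the integrals below converge absolutely.

Since $\mathrm{Im}(B^*R)=-(\hbar/2)\nabla_p|R|^2$, we have
\begin{equation*}
\mathrm{Im}\iint dp\,dp'\,R\,B^*\cdot F(p)=-\frac{\hbar\bar\eta}{2}\,.
\end{equation*}
At fixed $p'$, the integral $\int dp\,B^*R$ is the expectation of $\hat q$ in the vector $R(\cdot,p')$, so it is real. The same double integral with $F(p')$ in place of $F(p)$ therefore has no imaginary part. Subtracting the two,
\begin{equation*}
\frac{\hbar|\bar\eta|}{2}\leq\iint dp\,dp'\,|R|\,|B^*\cdot\delta F|\,.
\end{equation*}
Applied to the real and imaginary parts of $B$, Eq.~\eqref{eq:G} gives $|B^*\cdot\delta F|^2\leq G\,B^*\cdot\bar DB$ wherever $G$ is finite. The Cauchy-Schwarz inequality now yields $\hbar^2\bar\eta^2/4\leq2\calN\mathcal I$. Inserting this in Eq.~\eqref{eq:bound1} proves Eq.~\eqref{eq:bound2}.
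\end{proof}

\section{Heat current and the collision model}
\label{app:heat}

In a steady state, $\Lambda_t\rho$ and $e^{i\hat Ht/\hbar}\rho\,e^{-i\hat Ht/\hbar}$ have the same derivative at $t=0$. Let $\delta_t$ be their trace distance. Equation~\eqref{eq:heat} holds for an admissible steady state under two conditions. First, the limits in Eq.~\eqref{eq:KM} can be taken inside the average of $2p\cdot\bar k_t+\tr s_t$. Second, $\delta_t=O(t^{1+\epsilon})$ for some $\epsilon>0$. The latter holds with $\epsilon=1$ when both curves are twice differentiable in trace norm, as for Gaussian states and baths.

To see this, note that the ordered spectra of $\rho$ and $\Lambda_t\rho$ differ by $O(\delta_t)$ in $\ell^1$. Place each spectrum, in decreasing order, on the levels of a fixed harmonic oscillator. This does not increase the oscillator energy, which is bounded by admissibility. For states of bounded oscillator energy at trace distance $\delta$, the entropies differ by $O(\delta\ln(1/\delta))$~\cite{winter}. Hence $S(\Lambda_t\rho)-S(\rho)=o(t)$. The change in kinetic energy is $\langle2p\cdot\bar k_t+\tr s_t\rangle/2m$, and Eq.~\eqref{eq:heat} follows.

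In the collision model, $\calL=\gamma(\Lambda-\mathrm{id})$. The amplitude $f_k(p)$ of $\Lambda$ is the square root of the normal density in $k$ with mean $-(1-c)p$ and variance $(1-c^2)m/\beta$. Since $f_k$ is real,
\begin{equation*}
\begin{aligned}
\Lambda^*(\hat q^2)&=\hat q^2+\hbar^2\!\int dk\,(\partial_pf_k)^2=\hat q^2+\frac{\hbar^2\beta(1-c)}{4m(1+c)}\,,\\
\Lambda^*(\{\hat q,\hat p\})&=c\,\{\hat q,\hat p\}\,,\\
\Lambda^*(\hat p^2)&=c^2\hat p^2+(1-c^2)m/\beta\,.
\end{aligned}
\end{equation*}
In a harmonic trap, the moments $x=\langle\hat q^2\rangle$, $u=\langle\{\hat q,\hat p\}\rangle/2$ and $z=\langle\hat p^2\rangle$ obey
\begin{equation}
\begin{aligned}
\dot x&=\frac{2u}{m}+\frac{\hbar^2\beta\eta}{4m(1+c)}\,,\\
\dot u&=z/m-m\omega^2x-\eta u\,,\\
\dot z&=-2m\omega^2u-\eta'(z-m/\beta)\,,
\end{aligned}
\end{equation}
with $\eta'=(1+c)\eta$. The characteristic polynomial is $\lambda^3+(\eta+\eta')\lambda^2+(\eta\eta'+4\omega^2)\lambda+2\eta'\omega^2$, which satisfies the Routh-Hurwitz criterion. The energy thus stays bounded. States of bounded energy form a compact set, so time averages accumulate at a steady state, which is admissible.

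In this state $\dot Q=-\omega^2u=\hbar^2\beta\eta\omega^2/[8(1+c)]$. The first condition above holds because $\bar k_t$ and $s_t$ are polynomials in $p$, of degrees one and two, with coefficients smooth in $t$. For the second, $\calL$ is bounded and $\calL\rho$ is a multiple of a difference of two finite-energy states. The unitary flow moves each of them by $O(t^{1/2})$ in trace norm, so $\delta_t=O(t^{3/2})$. This proves Eq.~\eqref{eq:KS}.

\section{Covariant channels that preserve a Gibbs state}
\label{app:Gibbs}

We use two standard facts about a channel $\Lambda$ with a faithful invariant state $\rho$.

(a) The fixed points of $\Lambda^*$ form a von Neumann algebra $\calM$. The Ces\`aro means of the powers of $\Lambda^*$ converge pointwise, in the weak$^*$ topology, to a normal conditional expectation $\bbE$ onto $\calM$, and $\bbE\Lambda^*=\bbE$~\cite{frigerio,kummerer}. Its predual $\bbE_*$ thus fixes every invariant state.

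(b) A normal conditional expectation that preserves $\rho$ commutes with the maps $X\mapsto\rho^{is}X\rho^{-is}$, $s\in\bbR$~\cite{takesaki}.

That covariance makes all translates of an invariant state invariant was already exploited in Refs.~\cite{vacchini,zbs17}. The structure of fixed points has been used in related no-go theorems for broadcasting asymmetry~\cite{broadcast} and for local dissipators~\cite{aguilar}. The additional ingredient here is that bound states carry no mean momentum.

\begin{proof}[Proof of Theorem~\ref{th:Gibbs}]
Write $\rho=\rho_\beta=\sum_j\lambda_j|j\rangle\langle j|$, with $\hat H|j\rangle=E_j|j\rangle$. All the $\lambda_j$ are positive, and $\lambda_j=\lambda_l$ exactly when $E_j=E_l$. By covariance $\Lambda$ fixes $U_a\rho U_a^\dagger$, and therefore so does $\bbE_*$.

\emph{Proof of (ii).} By (b), $\bbE_*$ commutes with the evolution generated by $\hat H$. It thus fixes every $\rho_{a,\tau}$. Since $\Lambda\bbE_*=\bbE_*$, so does $\Lambda$.

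\emph{Proof of (i).} Let $P$ be one component of $\hat p$, and let $Z$ be the conjugate component of $\hat q$. We first show that
\begin{equation}\label{eq:virial}
\langle j|P|l\rangle=0\quad\text{whenever }E_j=E_l\,.
\end{equation}
Let $\psi$ be any eigenvector of $\hat H$, with eigenvalue $E$. The boost $b_v=e^{ivZ/\hbar}$ preserves the form domain of $\hat H$. The form of $\hat H$ takes the same value, $E\langle\psi|b_v\psi\rangle$, on the pairs $(\psi,b_v\psi)$ and $(b_v^\dagger\psi,\psi)$. The contributions of $\hat V$ and of the other momentum components are equal on the two pairs. Subtracting, we find
\begin{equation*}
v\,\big(\langle P\psi|b_v\psi\rangle+\langle\psi|b_vP\psi\rangle\big)=0\,.
\end{equation*}
Dividing by $v$ and letting $v\to0$ gives $\langle\psi|P|\psi\rangle=0$. Polarization within each eigenspace gives Eq.~\eqref{eq:virial}.

Next we show that $P$ can be approximated by elements of $\calM$. For bounded $X$ and $Y$, the conditional expectation satisfies
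\begin{equation*}
\Tr[\rho\,\bbE(X)Y]=\Tr[\rho\,\bbE(X)\bbE(Y)]=\Tr[\rho\,X\,\bbE(Y)]\,.
\end{equation*}
This has two consequences. First, $\bbE_*([X,\rho])=[\bbE(X),\rho]$. Second, $X\sqrt\rho\mapsto\bbE(X)\sqrt\rho$ extends to the orthogonal projection $\mathsf P$ of the Hilbert-Schmidt space onto the closure of $\calM\sqrt\rho$.

Because the energy is finite, $P\sqrt\rho$ is Hilbert-Schmidt. Hence $U_a\rho U_a^\dagger$ is differentiable in trace norm, and differentiation at $a=0$ gives $\bbE_*([P,\rho])=[P,\rho]$. Let $P_N$ be the spectral truncation of $P$ to $[-N,N]$, and put $Q_N=P_N-\bbE(P_N)$. As $N\to\infty$,
\begin{align}
Q_N\sqrt\rho&\to\zeta:=(1-\mathsf P)(P\sqrt\rho)\,,\label{eq:lim1}\\
[Q_N,\rho]&=(1-\bbE_*)([P_N,\rho])\to0\,,\label{eq:lim2}
\end{align}
in Hilbert-Schmidt norm and in trace norm, respectively. By Eq.~\eqref{eq:lim2}, $\langle j|Q_N|l\rangle\to0$ whenever $E_j\neq E_l$. By Eq.~\eqref{eq:lim1}, $\zeta$ then has no matrix elements between different energies. By Eq.~\eqref{eq:virial}, $P\sqrt\rho$ has none between equal energies. Therefore
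\begin{equation*}
\|\zeta\|_2^2=\Tr[\zeta^\dagger P\sqrt\rho]=0\,.
\end{equation*}
It follows that the self-adjoint operators $X_N=\bbE(P_N)\in\calM$ satisfy $\|(P-X_N)\sqrt\rho\|_2\to0$.

Finally, take the dilation in Eq.~\eqref{eq:stine}, and let $K$ be the component of $\hat k$ that corresponds to $P$. Since $\Lambda^*$ fixes both $X_N$ and $X_N^2$, the operator $A=(X_N\otimes1)J-JX_N$ satisfies $A^\dagger A=0$, and so vanishes. Since $\Lambda\rho=\rho$,
\begin{equation*}
\|[(P-X_N)\otimes1]J\sqrt\rho\|_2=\|(P-X_N)\sqrt\rho\|_2\,.
\end{equation*}
In particular, $(P\otimes1)J\sqrt\rho$ is Hilbert-Schmidt. Differentiating Eq.~\eqref{eq:stine} gives
\begin{equation*}
(1\otimes K)J\sqrt\rho=(P\otimes1)J\sqrt\rho-JP\sqrt\rho\,.
\end{equation*}
Subtracting $A\sqrt\rho=0$ from the right-hand side, we obtain
\begin{equation*}
\|(1\otimes K)J\sqrt\rho\|_2\leq2\,\|(P-X_N)\sqrt\rho\|_2\to0\,.
\end{equation*}
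The range of $\sqrt\rho$ is dense, so the range of $J$ lies in the kernel of every component of $\hat k$. Equation~\eqref{eq:stine} becomes $(U_a\otimes1)J=JU_a$. Hence $(\varphi(\hat p)\otimes1)J=J\varphi(\hat p)$ for every bounded measurable $\varphi$, which proves (i).
\end{proof}

\end{document}
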